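# Hard Spheres with a Prescribed Density - a Replication Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a density profile of integer mass $N$, is there an external potential in which $N$ hard spheres at equilibrium have exactly this profile? We show that there is, for large $N$, whenever a slightly larger multiple of the profile can be realized at finite free energy by a fluctuating number of spheres. This covers every profile bounded by a constant below the close-packing density, and that threshold is sharp. The same construction shows that the canonical and grand-canonical density functionals differ by $o(N)$. It also proves the local density approximation in the canonical ensemble, for superstable short-range interactions with or without a hard core.

## 1 Introduction

Classical density functional theory describes a fluid by its density profile. We ask whether a given profile $\rho$ of mass $N$ is the equilibrium density of $N$ particles in some external potential. This is the inverse problem of classical statistical mechanics. We also ask whether the free energy of a slowly varying profile is given by the local density approximation. Each question has a canonical version, in which the number of particles is fixed, and a grand-canonical version, in which only its mean is fixed.

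Parts of both questions have been answered. Chayes, Chayes and Lieb (1984) solved the inverse problem for essentially all interactions without a hard core. For hard cores they gave conditions that are necessary but not sufficient. Chayes and Chayes (1984) treated the grand-canonical problem for stable interactions. Jex, Lewin and Madsen (2023b) proved the local density approximation in the grand-canonical ensemble, without a hard core.

The canonical problem for hard spheres has remained open in dimension $d\ge2$. To our knowledge, even the existence of an $N$-sphere state with a given profile was guaranteed in general only in a dilute regime, which for flat profiles means a packing fraction below $2^{-d}$. We also know of no proof of the canonical local density approximation for general short-range interactions.

Conceptually, we reduce the canonical problems to the grand-canonical ones, at the price of an arbitrarily small margin in the density. Quantitatively, this raises the admissible packing fraction in three dimensions from $1/8$ to the optimal $\pi/\sqrt{18}$.

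Methodologically, we share with Wang (2020) the aim of unifying group sizes. That paper uses replication to turn an assignment into groups of various sizes into a symmetric transport plan with a single number of marginals, and then obtains payoffs by duality. Here the groups are particle configurations, and the payoff determines the external potential. Wang repeats the members of a group, which a hard core forbids. We replicate the assignment instead, placing independent copies in separate cells of space. The total size then concentrates, and a marriage-type duality lets us trim it to exactly $N$ while obtaining exactly the required density.

Section 2 treats a general profile, Section 3 treats slowly varying profiles, and each ends with a discussion of earlier work. Section 4 concludes.

## 2 Fluids with a Fixed Number of Particles

### 2.1 Model

#### 2.1.1 Groups

A *group* is a finite multiset $X$ of points of $\mathbb R^d$. We write $|X|$ for its size and $X(A)$ for its number of points in $A$. We set $n_z(X)=X(z+[0,1)^d)$ for $z\in\mathbb Z^d$, and $u(X)=\sum_{x\in X}u(x)$ for a function $u$.

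#### 2.1.2 Interaction

The energy $U(X)$ is the sum of $w(x-y)$ over the unordered pairs of $X$. The even Borel function $w:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ satisfies three assumptions.

- **(A1)** For some $r_0\ge0$, $w=+\infty$ on $\{|x|<r_0\}$, and $w$ is bounded above on $\{|x|\ge r\}$ for every $r>r_0$.
- **(A2)** There are $r_1>\sqrt d$ and a bounded non-increasing $\psi\ge0$ with $\int\psi(|x|)\,dx<\infty$ such that $w(x)\ge-\psi(|x|)$ for all $x$, and $w(x)\le\psi(|x|)$ for $|x|\ge r_1$.
- **(A3)** For some $a>0$ and $b\ge0$, every group satisfies $U(X)+b|X|\ge a\sum_zn_z(X)^2$.

Assumption (A3) is superstability (Ruelle, 1970). It follows from the other two when $r_0>0$. Examples are hard spheres with or without an attractive tail, the Lennard-Jones potential, and $|x|^{-s}$ with $s>d$.

The *close-packing density* $\rho_c$ is the supremum of the densities of periodic point sets whose points are at least $r_0$ apart. Thus $\rho_c=\infty$ if $r_0=0$. For $d=3$ and $r_0=1$, $\rho_c=\sqrt2$ (Hales, 2005).

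#### 2.1.3 Assignments

An *assignment* is the law $P$ of a random group with $\mathbb E|X|<\infty$. It has *density* $\sigma$ if $\mathbb EX(A)=\int_A\sigma$ for all Borel sets $A$. It is an *$N$-assignment* if $|X|=N$ almost surely. Listing the points in random order identifies $N$-assignments of density $\rho$ with symmetric transport plans on $(\mathbb R^d)^N$ whose marginals are all $\rho/N$.

#### 2.1.4 Free Energies and Imputations

Fix a temperature $T\ge0$. Let $\Pi_\sigma$ be the Poisson process with intensity $\sigma\in L^1$, and let $H$ denote relative entropy. Put
$$\mathcal E_\sigma(P)=\mathbb E_PU+T\,H(P\,|\,\Pi_\sigma),$$
without the second term when $T=0$. The grand-canonical and canonical functionals are
$$G[\rho]=\inf\{\mathcal E_\rho(P):P\text{ has density }\rho\},$$
$$F[\rho]=\inf\{\mathcal E_\rho(P):P\text{ is an $N$-assignment with density }\rho\},$$
where the second requires $\int\rho=N\in\mathbb N$. Clearly $G\le F$. These are excess free energies: the usual functionals add the ideal gas term $T\int\rho(\log\rho-1)$.

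For $T>0$, an *imputation* is a function $u\in L^1(\rho\,dx)$. Define
$$Z(u)=\int_{\{|X|=N\}}e^{(u(X)-U(X))/T}\,d\Pi_\rho(X).$$
If $0<Z(u)<\infty$, the normalized integrand is the Gibbs state of $N$ particles in the external potential $V=-u-T\log\rho$. We say that $u$ *implements* $\rho$ if this state has density $\rho$. The inequality $Z(u)\le1$ is the thermal version of the no-blocking condition $u(X)\le U(X)$.

### 2.2 Results

The first theorem solves the inverse problem.

**Theorem 1.** *Let $r_0>0$ and $T>0$. There is $C_0=C_0(d,w)$ with the following property. Let $1<\lambda\le2$, let $\rho$ have integer mass $N\ge C_0(\lambda-1)^{-2d-3}$, and suppose that $G[\lambda\rho]<\infty$. Then some imputation implements $\rho$, it is unique up to an additive constant, and*
$$F[\rho]=\max\Big\{\int u\rho:\ u\in L^1(\rho\,dx),\ Z(u)\le1\Big\}.$$
*In particular, for every $M<\rho_c$, each profile $0\le\rho\le M$ of sufficiently large integer mass $N$ is the equilibrium density of $N$ particles in an external potential.*

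The second theorem compares the two ensembles. It requires no regularity of the profile.

**Theorem 2.** *Let $T\ge0$ and $\eta>0$, and let $\rho$ have integer mass $N$.*

*(a) Suppose $r_0>0$. For all $\lambda>1$ and $E_0<\infty$ there is $N_0$ such that $N\ge N_0$ and $G[\lambda\rho]\le E_0N$ imply*
$$F[\rho]\le G[\rho]+\eta N.$$

*(b) For any $r_0\ge0$ and $M<\rho_c$ there are $\delta>0$ and $N_0$ such that $N\ge N_0$, $0\le\rho,\tilde\rho\le M$ and $\|\rho-\tilde\rho\|_1\le\delta N$ imply*
$$F[\rho]\le G[\tilde\rho]+\eta N<\infty.$$

*The constants $N_0$ and $\delta$ do not depend on the profiles.*

Both theorems come from one construction. In its statement and in all proofs we add $b|X|$ to $U(X)$. This shifts $F$ and $G$ by $b\int\rho$, which does not affect the results, and it gives
$$U\ge a\sum_zn_z^2,\qquad \mathcal E_\sigma\ge0.\tag{1}$$

For an integer $K\ge r_1$ and $j\in\{0,\dots,K-1\}$, define the *corridor*
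$$D_j=\{x:\ x_i\in jK+[0,K)+K^2\mathbb Z\ \text{ for some }i\}.$$
Its complement is the union of a family $\mathcal C_j$ of cubes, called *cells*. Each cell is a union of unit cubes, and distinct cells are at least $K$ apart. A point lies in at most $d$ of the $K$ corridors. Hence, if $\int\rho=N$, the set
$$J=\Big\{j:\int_{D_j}\rho\le 2dN/K\Big\}$$
has at least $K/2$ elements. We write $\langle\cdot\rangle$ for the average over $j\in J$, and $\rho_c^\circ=\rho\mathbf 1_c$ for the restriction of $\rho$ to a cell $c$. The symbol $\gamma_K$ denotes bounded quantities that depend only on $d,w,K$ and tend to zero as $K\to\infty$.

**Proposition 1.** *Let $0<\varepsilon\le1/100$, $K\ge\max(8d/\varepsilon,r_1)$ and $B\ge1$, and let $\rho$ have integer mass $N\ge1280B/\varepsilon^3$. For each $j\in J$ and $c\in\mathcal C_j$, let $Q_c$ be an assignment with density $(1+\varepsilon)\rho_c^\circ$ and at most $B$ points. Then*
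$$F[\rho]\le(1+\gamma_K)(1+C\varepsilon)\,S+C\varepsilon\log(1/\varepsilon)\,N,\qquad S=\Big\langle\sum_{c\in\mathcal C_j}\mathcal E_{\rho_c^\circ}(Q_c)\Big\rangle,$$
*where $C$ depends only on $d,w,T$.*

#### 2.2.1 Remarks

The condition $G[\rho]<\infty$ is necessary for $\rho$ to be implemented. Theorem 1 says that it is sufficient up to a margin $\lambda-1$ of order $N^{-1/(2d+3)}$. Its main hypothesis places no pointwise bound on $\rho$, so it allows the high, narrow peaks of a crystal.

We do not claim that this exponent is optimal. We give no rate in Theorem 2, and we do not treat the endpoint $M=\rho_c$.

### 2.3 Proof

We collect some estimates, prove Proposition 1, and then deduce the theorems.

#### 2.3.1 Preliminaries

For $\varphi\ge0$, let $[\varphi]=\sum_{z\in\mathbb Z^d}\sup\{\varphi(|x|):x\in z+[-1,1]^d\}$. By (A2), $[\psi]<\infty$. From $2n_zn_{z'}\le n_z^2+n_{z'}^2$ and (1),
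$$\sum_{x,y\in X}\varphi(|x-y|)\le[\varphi]\sum_zn_z^2\le a^{-1}[\varphi]\,U(X).\tag{2}$$
In particular, for $Y\subset X$,
$$U(Y)\le U(X)+\sum_{x\in X\setminus Y}\sum_{y\in X}\psi(|x-y|)\le C\,U(X).\tag{3}$$

Suppose that $X$ is a union of groups $X_i$ at mutual distances at least $\ell\ge r_1$. Each unit cube meets at most one $X_i$. Using (2) with $\varphi=\psi\mathbf 1_{[\ell,\infty)}$, and (1) for each $X_i$, we get
$$(1-\gamma_\ell)\sum_iU(X_i)\le U(X)\le(1+\gamma_\ell)\sum_iU(X_i).\tag{4}$$

Let $\Phi(q)=q\log q-q+1\ge0$, and let $P_c$ be the law of $X\cap c$ under $P$. We use four standard properties of entropy.

- **(H1)** If $P$ has density $q\sigma$ with $q$ bounded, then $H(P|\Pi_\sigma)=H(P|\Pi_{q\sigma})+\int\Phi(q)\sigma$.
- **(H2)** If $\sigma\le\sigma'$, then $H(P|\Pi_{\sigma'})\le H(P|\Pi_\sigma)+\int(\sigma'-\sigma)$.
- **(H3)** Relative entropy is convex, and it does not increase when the same random operation is applied to both laws. For disjoint sets $c$, we have $\sum_cH(P_c|\Pi_{\sigma\mathbf 1_c})\le H(P|\Pi_\sigma)$. If the restrictions are independent and the remaining set $D$ contains no points, then $H(P|\Pi_\sigma)$ equals this sum plus $\int_D\sigma$.
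- **(H4)** If $m=\int\nu\le1$, the assignment with density $\nu$ and at most one point has entropy $m+(1-m)\log(1-m)\le m$ relative to $\Pi_\nu$.

If $P$ has density $\sigma$ and $\sigma'\le\sigma$, we can *thin* $P$ by keeping each point $x$ independently with probability $\sigma'(x)/\sigma(x)$. This operation maps $\Pi_\sigma$ to $\Pi_{\sigma'}$. By (3) and (H3),
$$G[\sigma']\le C\,G[\sigma].\tag{5}$$

The next two lemmas are proved in Appendix A.

**Lemma 1.** *Let $M<\rho_c$. Every integrable $0\le\sigma\le M$ is the density of an assignment $\Gamma_\sigma$ such that $\mathcal E_\sigma(\Gamma_\sigma)\le C_M\int\sigma$ and, almost surely, $n_z\le C_M$ for all $z$.*

**Lemma 2.** *For every assignment $P$ and every integrable $\sigma\ge0$,*
$$\Big\langle\sum_{c\in\mathcal C_j}\mathcal E_{\sigma\mathbf 1_c}(P_c)\Big\rangle\le(1+\gamma_K)\,\mathcal E_\sigma(P).$$

#### 2.3.2 Unifying the Number of Particles

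The following lemma decides which points to remove.

**Lemma 3.** *Let $X$ be a random group with an integrable density, let $0<\zeta\le1$, and let $k=k(X)$ be a measurable integer with $0\le k\le\zeta|X|$. Suppose that $\tau\ge0$ satisfies $\int\tau=\mathbb Ek$ and*
$$\int_A\tau\le\mathbb E\min\big(k,\zeta X(A)\big)\quad\text{for all Borel sets }A.\tag{6}$$
*Then there is a random subgroup of $X$ with exactly $k$ points and density $\tau$ which, given $X$, contains each point with probability at most $\zeta$.*

*Proof.* Consider the finite measure $g\mapsto\mathbb E\sum_{x\in X}g(X,x)$ on pairs $(X,x)$. In its $L^2$ space, the functions $\pi$ with $0\le\pi\le\zeta$ and $\sum_{x\in X}\pi(X,x)=k(X)$ form a non-empty, convex, weakly compact set. The map sending $\pi$ to the density of $A\mapsto\mathbb E\sum_{x\in X\cap A}\pi(X,x)$ is linear and bounded into $L^1(\mathbb R^d)$.

If $\tau$ were not in the image of this set, some bounded Borel function $v$ would satisfy
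$$\int v\tau>\mathbb E\sum_{x\in X}\pi(X,x)v(x)\quad\text{for all admissible }\pi.$$
Since $\int\tau=\mathbb Ek$, we may add a constant and assume $v\ge0$. Choose $\pi$ greedily in decreasing order of $v$, sharing ties equally. The right side is then
$$\int_0^\infty\mathbb E\min\big(k,\zeta X(\{v>s\})\big)\,ds,$$
which is at least $\int v\tau$ by (6). This is a contradiction, so some $\pi$ has image $\tau$.

Now order the points of $X$ lexicographically, and lay intervals of lengths $\pi(X,x)\le1$ end to end on $[0,k)$. Select the points whose intervals meet $\xi+\mathbb Z$, with $\xi$ uniform on $[0,1)$. Exactly $k$ points are selected, each with probability $\pi(X,x)$. ∎

*Proof of Proposition 1.* We write $\rho(A)=\int_A\rho$, and likewise for other densities.

**Step 1: replication.** Let $Q_j$ be the law of the union of independent samples of $Q_c$, $c\in\mathcal C_j$. Let $Q=\langle Q_j\rangle$. By (4) and (H3),
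$$\mathcal E_\rho(Q)\le(1+\gamma_K)S+T\varepsilon N.\tag{7}$$
Each $Q_j$ has density at most $(1+\varepsilon)\rho$. We have $(1+\varepsilon)(1-2d/K)\ge1+\varepsilon/2$. By the definition of $J$, each $Q_j$ therefore has mean size at least $(1+\varepsilon/2)N$. Since a point lies in at most $d$ corridors and $|J|\ge K/2$, the density of $Q$ is at least $(1+\varepsilon/2)\rho$.

**Step 2: concentration.** Put $\theta=2BN/(\varepsilon N/4-B)^2$. The bound on $N$ gives $\theta\le\varepsilon/10$. For all Borel sets $A,A'$, we claim that
$$\mathbb E_{Q_j}\Big[X(A)\,\mathbf 1\big\{|X(A')-\mathbb E_{Q_j}X(A')|>\varepsilon N/4\big\}\Big]\le\theta\,\mathbb E_{Q_j}X(A).\tag{8}$$
Write $X(A)=\sum_cX(A\cap c)$. For each $c$, the event in (8) forces $X(A'\setminus c)$ to deviate from its mean by more than $\varepsilon N/4-B$. This variable is independent of $X(A\cap c)$, and its variance is at most $2BN$. Chebyshev's inequality proves (8).

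**Step 3: conditioning.** Let
$$\Omega=\{(1+\varepsilon/4)N\le|X|\le(1+2\varepsilon)N\}.$$
Chebyshev's inequality gives $Q(\Omega)\ge1-\theta$. Let $Q'$ be $Q$ conditioned on $\Omega$, with expectation $\mathbb E'$ and density $\rho'$. By (8) with $A'=\mathbb R^d$,
$$(1-\theta)(1+\varepsilon/2)\rho\le\rho'\le\frac{1+\varepsilon}{1-\theta}\,\rho .$$
Thus $\tau=\rho'-\rho$ satisfies $\varepsilon\rho/4\le\tau\le2\varepsilon\rho$.

Write $Q$ as a mixture of its conditional laws on $\Omega$ and $\Omega^c$. Since $U$ and $H$ are non-negative,
$$\mathcal E_\rho(Q')\le\frac{\mathcal E_\rho(Q)+T\log2}{1-\theta}.\tag{9}$$

**Step 4: the marriage condition.** Set $k=|X|-N$ and $\zeta=100\varepsilon$. Under $Q'$ we have $\varepsilon N/4\le k\le2\varepsilon N\le\zeta|X|$ and $\mathbb E'k=\int\tau$. We verify (6) in two cases.

Suppose first that $\rho(A)\le N/20$. Then
$$\min(k,\zeta X(A))\ge3\varepsilon X(A)\,\mathbf 1\{X(A)\le N/12\}.$$
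Under every $Q_j$, the mean of $X(A)$ is at most $0.0505N$. So (8) with $A'=A$ gives
$$\mathbb E'\min(k,\zeta X(A))\ge3\varepsilon\Big(\rho'(A)-\frac{\theta(1+\varepsilon)}{1-\theta}\rho(A)\Big)\ge2\varepsilon\rho(A)\ge\tau(A).$$

Suppose next that $\rho(A)>N/20$. Inequality (6) is equivalent to $\mathbb E'(k-\zeta X(A))_+\le\tau(A^c)$. If $k>\zeta X(A)$, then $X(A)<N/50$, and so $X(A^c)>0.98N$. Also $k-\zeta X(A)\le\zeta X(A^c)$, because $k\le\zeta|X|$. Under every $Q_j$, the mean of $X(A^c)$ is at most $0.96N$. Applying (8) with both sets equal to $A^c$, and using $\theta\le10^{-3}$, we get
$$\mathbb E'(k-\zeta X(A))_+\le\frac{\zeta\theta(1+\varepsilon)}{1-\theta}\rho(A^c)\le\frac\varepsilon4\rho(A^c)\le\tau(A^c).$$

Remove the subgroup given by Lemma 3, and call the remainder $Y$. It has exactly $N$ points, and its density is $\rho'-\tau=\rho$.

**Step 5: the cost of removal.** Each point is removed with conditional probability at most $100\varepsilon$. By (2) and (3), $\mathbb EU(Y)\le(1+C\varepsilon)\,\mathbb E'U(X)$.

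For the entropy, compare $(X,Y)$ with a sample of $\Pi_\rho$ together with its thinning with retention probability $1-\varepsilon$. That thinning has law $\Pi_{(1-\varepsilon)\rho}$, and it produces any specified $N$-point subgroup with probability $(1-\varepsilon)^N\varepsilon^k$. By (H1), (H3) and the chain rule for entropy,
$$H(\operatorname{law}Y\,|\,\Pi_\rho)\le H(\operatorname{law}Y\,|\,\Pi_{(1-\varepsilon)\rho})\le H(Q'|\Pi_\rho)+N\log\frac1{1-\varepsilon}+2\varepsilon N\log\frac1\varepsilon .$$
Together with (7) and (9), these two bounds prove the proposition. ∎

#### 2.3.3 Equivalence

*Proof of Theorem 2(a).* Constants here may depend on $\lambda$ and $E_0$. By (5), $G[\rho]\le CN$. Choose $P$ and $P'$ with densities $\rho$ and $\lambda\rho$, each optimal to within $1$. For small $t>0$, the mixture $\hat P=(1-t)P+tP'$ has density $(1+\varepsilon)\rho$, where $\varepsilon=t(\lambda-1)$. By convexity and (H1),
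$$\mathcal E_\rho(\hat P)\le G[\rho]+1+CtN.$$
Take $Q_c=\hat P_c$. The hard core limits every cell to $B=CK^{2d}$ points. Lemma 2 and Proposition 1 give
$$F[\rho]\le(1+\gamma_K)(1+C\varepsilon)\big(G[\rho]+1+CtN\big)+C\varepsilon\log(1/\varepsilon)N.$$
Choose $t$ small, then $K$ large, then $N$ large. ∎

Part (b) also requires us to cap the number of points in a cell and to correct the density. We prove it in Appendix A.3.

#### 2.3.4 Existence

*Proof of Theorem 1.* Put $\varepsilon=(\lambda-1)/100$, so that $(1+\varepsilon)^2\le\lambda$. Take $K=\lceil\max(8d/\varepsilon,r_1)\rceil$ and $B=CK^{2d}$. For a suitable $C_0$, we have $N\ge1280B/\varepsilon^3$.

Call $h$ *admissible* if $|h|\le\varepsilon$ and $\int h\rho=0$. For such $h$, put $\sigma=(1+h)\rho$. By (5), $G[(1+\varepsilon)\sigma]\le CG[\lambda\rho]$. Restrict a nearly optimal assignment for $(1+\varepsilon)\sigma$ to the cells. Then (H1), Lemma 2 and Proposition 1, applied to $\sigma$, give
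$$F[(1+h)\rho]\le C\big(G[\lambda\rho]+N\big)\quad\text{for all admissible }h.\tag{10}$$

**Duality.** Let $\Theta$ be the finite measure $e^{-U/T}\Pi_\rho$ restricted to $\{|X|=N\}$. An $N$-assignment with finite $\mathcal E_\rho$ has the form $p\Theta$, and $\mathcal E_\rho(p\Theta)=T\int p\log p\,d\Theta$. For $\sigma\in L^1(\mathbb R^d)$, let $\Psi(\sigma)$ be the infimum of $\mathcal E_\rho$ over $N$-assignments with density $\sigma$.

The sublevel sets of $p\mapsto\int p\log p\,d\Theta$ are convex, closed and uniformly integrable. They are therefore weakly compact in $L^1(\Theta)$. The density depends linearly and continuously on $p$. Hence $\Psi$ is convex and lower semi-continuous, and $\Psi(\rho)=F[\rho]$ is attained at some $p_*$.

By the Gibbs variational principle, the convex conjugate of $\Psi$ is $T\log Z(u)$. The Fenchel–Moreau theorem gives bounded functions $u_n$, which we normalize by adding constants, such that
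$$Z(u_n)=1,\qquad\int u_n\rho\to F[\rho],\qquad\int u_n\sigma\le\Psi(\sigma)\ \text{ for all }\sigma.$$

**Attainment.** Take $\sigma=(1+h)\rho$ with
$$h=\frac\varepsilon2(\operatorname{sgn}u_n-s_n),\qquad s_n=\frac1N\int\operatorname{sgn}(u_n)\rho.$$
This $h$ is admissible, so (10) and (H1) bound $\Psi(\sigma)$ uniformly in $n$. Since $\int u_n\rho$ is bounded, so is $\int|u_n|\rho$.

Put $p_n=e^{u_n(X)/T}$. Then
$$T\,H(p_*\Theta\,|\,p_n\Theta)=F[\rho]-\int u_n\rho\to0.$$
By Pinsker's inequality, $p_n\to p_*$ in $L^1(\Theta)$, and hence almost everywhere along a subsequence.

Komlós (1967) proved that a bounded sequence in $L^1$ has a subsequence whose Cesàro means converge almost everywhere to an integrable function. Applied to our subsequence of $u_n$, this gives $u\in L^1(\rho\,dx)$ with $p_*=e^{u(X)/T}$, $\Theta$-almost everywhere. Thus $u$ implements $\rho$, with $Z(u)=1$ and $\int u\rho=F[\rho]$. Jensen's inequality gives $\int u'\rho\le F[\rho]$ whenever $Z(u')\le1$, which proves the duality formula.

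**Uniqueness.** Suppose that $u'$ also implements $\rho$, with $Z(u')=1$. The two relative entropies between the corresponding Gibbs states are $\pm T^{-1}\int(u-u')\rho$, so both vanish. Hence $(u-u')(X)=0$, $\Theta$-almost everywhere. Integrating against the assignments provided by (10) gives $\int(u-u')(1+h)\rho=0$ for every admissible $h$. It follows that $u=u'$, $\rho$-almost everywhere.

Finally, if $\rho\le M<\rho_c$, choose $\lambda\in(1,2]$ with $\lambda M<\rho_c$. Lemma 1 gives $G[\lambda\rho]<\infty$. ∎

### 2.4 Examples

#### 2.4.1 Few Particles

The lower bound on $N$ cannot be dropped. Take hard spheres with $d=3$ and $r_0=1$. Let $\rho$ be uniform, with mass $2$, on a ball of radius $0.9$. Its value is about $0.65<\sqrt2$, so $G[\lambda\rho]<\infty$ for $\lambda\le2$. However, a particle within $0.1$ of the center leaves no room for a second one. Therefore $F[\rho]=\infty$.

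#### 2.4.2 Above Close Packing

A group of finite energy in a cube of side $L$ can be repeated with period $L+r_0$. It therefore has at most $\rho_c(L+r_0)^d$ points. A constant profile $m>\rho_c$ on a large cube is thus impossible in either ensemble, and the threshold in Theorem 1 is sharp.

### 2.5 Related Literature

On the conceptual side, the closest works are Chayes, Chayes and Lieb (1984) and Jex, Lewin and Madsen (2023a). The latter studies representability and upper bounds in both ensembles. For hard cores, the general canonical criterion known to us asks that each ball of radius $r_0$ carry mass less than one; see also Colombo, Di Marino and Stra (2019). In one dimension, Percus (1976) found the exact grand-canonical functional of hard rods. Jansen, Kuna and Tsagkarogiannis (2023) solved the grand-canonical inverse problem at low density by series inversion. Di Marino, Lewin and Nenna (2025) developed duality for transport with a variable number of marginals. Our contribution is the passage to fixed $N$ with a hard core, outside the dilute regime.

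On the methodological side, the aim of unifying group sizes and the language of groups, assignments and imputations come from Wang (2020). Lewin, Lieb and Seiringer (2018) used many copies of a cell to compare ensembles for the classical uniform electron gas. The shifted corridors are a standard device (Hochbaum and Maass, 1985). Lemma 1 is the familiar floating packing, which also appears in Jex, Lewin and Madsen (2023a). Lemma 3 combines a marriage theorem of the type in Strassen (1965) with the systematic sampling of Madow (1949). The entropy projection argument follows Csiszár (1975). What we add is Proposition 1, which obtains the exact size and the exact density together.

## 3 Slowly Varying Densities

We now turn to profiles that vary on a scale much larger than the distance between particles. The proofs are in Appendix B.

### 3.1 Model

Let $\Lambda_L=[0,L]^d$. For $0\le m<\rho_c$, define
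$$g_L(m)=L^{-d}\inf\big\{\mathcal E_{m\mathbf 1_{\Lambda_L}}(P):\ P\text{ lives in }\Lambda_L,\ \mathbb E_P|X|=mL^d\big\}.$$
Only the mean size is constrained here. By the Gibbs variational principle, $g_L(m)+T(m\log m-m)$ is the Legendre transform of the finite-volume pressure. Hence
$$f(m)=\lim_{L\to\infty}g_L(m)$$
is the usual excess free energy per volume of the homogeneous fluid (Ruelle, 1969). Appendix B includes a proof that the limit exists.

### 3.2 Results

**Theorem 3.** *Assume (A1)–(A3) and let $T\ge0$. Let $\rho$ be any measurable function with $0\le\rho\le M<\rho_c$ and $\int\rho=1$. Put $\rho_N(x)=\rho(N^{-1/d}x)$. Then*
$$\lim_{N\to\infty}\frac{F[\rho_N]}N=\lim_{N\to\infty}\frac{G[\rho_N]}N=\int f(\rho(x))\,dx.$$

### 3.3 Applications

Let $\mu$ be a bounded probability density on $\mathbb R^d$. We obtain the leading asymptotics of two transport problems with $N$ marginals equal to $\mu$.

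**Corollary 1.** *Let $r_N$ be the supremum of those $r$ for which some coupling of $N$ copies of $\mu$ keeps all points at least $r$ apart almost surely. Then $Nr_N^d\,\|\mu\|_\infty$ converges to the close-packing density for $r_0=1$. In dimension three the limit is $\sqrt2$.*

For $s>d$, let $e_n$ be the minimum of $\sum_{i<j}|x_i-x_j|^{-s}$ over $n$ points in the unit cube. Hardin and Saff (2005) proved that $e_n/n^{1+s/d}$ converges to a constant $c_{s,d}\in(0,\infty)$.

**Corollary 2.** *For $s>d$, the minimum over couplings of $N$ copies of $\mu$ satisfies*
$$\min\ \mathbb E\sum_{i<j}|x_i-x_j|^{-s}=\Big(c_{s,d}\int\mu^{1+s/d}+o(1)\Big)N^{1+s/d}.$$

### 3.4 Related Literature

Jex, Lewin and Madsen (2023b) proved the grand-canonical limit in Theorem 3 for interactions without a hard core. They also obtained an explicit error bound, which we do not. The canonical limit, and both limits for hard cores in $d\ge2$, appear to be new.

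For long-range Riesz costs with $0<s<d$, transport asymptotics were found by Lewin, Lieb and Seiringer (2018) and Cotar and Petrache (2019). For $s>d$, Hardin and Saff (2005) treat configurations with no prescribed marginal. Corollary 2 shows that prescribing the marginal exactly does not change their constant.

## 4 Conclusions

Replicating a variable-size assignment over separate cells, and then trimming it, produces an assignment of fixed size with exactly the required density. For large $N$, this solves the canonical inverse problem for hard spheres up to an arbitrarily small margin, and in particular for all profiles bounded by a constant below close packing. It also gives the equivalence of ensembles at fixed density and the canonical local density approximation. The optimal margin and the optimal rates remain open.

## A Omitted Proofs in Section 2

### A.1 Proof of Lemma 1

Choose a periodic set of density $m\ge M$ whose points are at least $r_0+3h$ apart, for some $h>0$. Such a set exists because $M<\rho_c$ and we may dilate slightly. Translate it uniformly over a period cell.

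Around each of its points take the ball of radius $h$, and let $v_h$ be the volume of this ball. In each ball, independently, place at most one point with density $\sigma/(mv_h)$. This is possible because the mass in each ball is at most $M/m\le1$.

A given location is covered by a ball with probability $mv_h$, so the resulting assignment has density $\sigma$. Its points are at least $r_0+h$ apart. Hence $n_z\le C_M$, and (A1) and (A2) give $U(X)\le C_M|X|$.

Given the translation, (H1), (H3) and (H4) bound the entropy relative to $\Pi_\sigma$ by $C_M\int\sigma$. Convexity gives the same bound for the average. ∎

### A.2 Proof of Lemma 2

The entropy part is (H3). For the energy, $\sum_{c\in\mathcal C_j}U(X\cap c)$ is at most $U(X)$ plus the sum of $\psi(|x-y|)$ over the pairs that do not lie in a common cell.

Consider a pair at distance $r$. In each coordinate, the segment between the two points meets at most $r/K+2$ of the intervals $[iK,(i+1)K)$. So the pair fails to lie in a common cell for at most $2d(1+r)$ values of $j$.

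Since $|J|\ge K/2$, inequality (2) bounds the average error by $a^{-1}[\varphi_K]\,U(X)$, where
$$\varphi_K(r)=\psi(r)\min\big(1,\,4d(1+r)/K\big).$$
By dominated convergence, $[\varphi_K]\to0$. ∎

### A.3 Proof of Theorem 2(b)

Fix $\lambda\in(1,2]$ with $\lambda M<\rho_c$. Constants may depend on $M$ and $\lambda$. We will choose $t$, $K$, $B$, $\delta\le1$ and $N$ in this order. Take $t$ so small that
$$\varepsilon=t(\lambda-1)-t^2\in(0,1/100].$$
Let $P$ have density $\tilde\rho$ and satisfy $\mathcal E_{\tilde\rho}(P)\le G[\tilde\rho]+1$. This is at most $CN$ by Lemma 1. For a cell $c$, put
$$m_c=\int_c\rho,\quad\tilde m_c=\int_c\tilde\rho,\quad\delta_c=\int_c|\rho-\tilde\rho|,\quad\beta_c=\mathbb E_P\big[X(c)\mathbf 1\{X(c)>B\}\big].$$
Then $m_c,\tilde m_c\le MK^{2d}$. By the Cauchy–Schwarz inequality and (1), for each $j$,
$$\sum_{c\in\mathcal C_j}\beta_c\le\frac1B\sum_{c\in\mathcal C_j}\mathbb E_PX(c)^2\le\frac{CK^{2d}N}B.\tag{11}$$

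**Capping.** Obtain $P'_c$ from $P_c$ by emptying the cell whenever it contains more than $B$ points. This does not increase the energy.

For the entropy, write it as $\int\Phi(p)\,d\Pi$, where $\Pi=\Pi_{\tilde\rho\mathbf 1_c}$ and $p=dP_c/d\Pi$. Only two parts of this integral change.

- Groups with more than $B$ points now contribute $\Pi(|X|>B)\le\tilde m_c/B$.
- The empty group gains probability at most $\tilde m_c/B$. There $p\le e^{\tilde m_c}$, so $\Phi'(p)\le\tilde m_c$.

The entropy therefore increases by at most $(1+\tilde m_c)\tilde m_c/B$.

**Thinning.** Obtain $P''_c$ from $P'_c$ by keeping each point with probability $\min(1,\rho/\tilde\rho)$. Its density $\rho''_c$ satisfies
$$\rho''_c\le\rho_c^\circ,\qquad\int(\rho_c^\circ-\rho''_c)\le\delta_c+\beta_c.$$
On average at most $\delta_c$ points are removed, and each costs at most $B\psi(0)$ by (3). Using (H3) and then (H2), we obtain
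$$\mathcal E_{\rho_c^\circ}(P''_c)\le\mathcal E_{\tilde\rho\mathbf 1_c}(P_c)+C_K\tilde m_c/B+CB\delta_c.$$

**Restoring the density.** Suppose first that $\delta_c+\beta_c\le t^2$. Let $O_c$ be the assignment with at most one point and density $(1-t-t^2)(\rho_c^\circ-\rho''_c)/t^2$, which has mass at most one. Define
$$Q_c=(1-t-t^2)P''_c+t\,\Gamma_{\lambda\rho_c^\circ}+t^2O_c.$$
Its density is $(1+\varepsilon)\rho_c^\circ$. Lemma 1 and (H1) give $\mathcal E_{\rho_c^\circ}(\Gamma_{\lambda\rho_c^\circ})\le Cm_c$. Since $\Phi(q)\le1+2q\log(1/t)$ for $q\le t^{-2}$, (H1) and (H4) give
$$t^2\mathcal E_{\rho_c^\circ}(O_c)\le Tt^2m_c+C\log(1/t)(\delta_c+\beta_c).$$

If instead $\delta_c+\beta_c>t^2$, take $Q_c=\Gamma_{(1+\varepsilon)\rho_c^\circ}$. Then
$$\mathcal E_{\rho_c^\circ}(Q_c)\le Cm_c\le CK^{2d}t^{-2}(\delta_c+\beta_c).$$

In both cases $Q_c$ has at most $B$ points, provided $B\ge CK^{2d}$. In both cases, also,
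$$\mathcal E_{\rho_c^\circ}(Q_c)\le\mathcal E_{\tilde\rho\mathbf 1_c}(P_c)+Ctm_c+C_{t,K}\big(\tilde m_c/B+\beta_c+B\delta_c\big).$$
Sum over the cells and average over $J$. By Lemma 2 and (11),
$$S\le(1+\gamma_K)(G[\tilde\rho]+1)+CtN+C_{t,K}(1/B+B\delta)N.$$
Now apply Proposition 1. Choose $t$ small, $K$ large, $B$ large, $\delta$ small and $N$ large, in this order. ∎

## B Omitted Proofs in Section 3

### B.1 The Homogeneous Fluid

Lemma 1 gives $0\le g_L(m)\le C_Mm$ on $[0,M]$, for every $M<\rho_c$. If $P$ lives in $\Lambda_L$ and has mean size $mL^d$, then
$$\mathcal E_{m\mathbf 1_{\Lambda_L}}(P)+TL^d(m\log m-m)=\mathcal E_{\mathbf 1_{\Lambda_L}}(P)-TL^d.$$
Hence $g_L(m)+T(m\log m-m)$ is convex in $m$. These two facts show that the functions $g_L$ are equicontinuous on each such interval $[0,M]$.

Put $\omega_L=(L/(L+\sqrt L))^d$. We claim that
$$\limsup_{L'\to\infty}\frac{G[\omega_Lm\mathbf 1_{\Lambda_{L'}}]}{(L')^d}\le g_L(m)+o(1),\tag{12}$$
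where $o(1)\to0$ as $L\to\infty$.

Take a nearly optimal $P$ for $g_L(m)$. Place independent copies of it in the cubes $\Lambda_L+(L+\sqrt L)\mathbb Z^d$, translate uniformly over a period, and restrict to $\Lambda_{L'}$. The resulting density is exactly $\omega_Lm$ on $\Lambda_{L'}$. Its cost is estimated as follows.

- Each complete cube contributes $\mathcal E_{m\mathbf 1_{\Lambda_L}}(P)$.
- Only $o((L')^d)$ cubes are cut by the boundary. Each contributes a bounded amount, by (3) and (H3).
- Interactions between cubes change the energy by a factor at most $1+\gamma_{\sqrt L}$, by (4).
- The gaps add $Tm(1-\omega_L)+o(1)$ per unit volume as $L'\to\infty$, by (H3).

Averaging over translations does not increase these bounds. By (H1), neither does changing the reference intensity from $m$ to $\omega_Lm$. This proves (12).

Since $G[m\mathbf 1_{\Lambda_{L'}}]\ge(L')^dg_{L'}(m)$, inequality (12) and equicontinuity give $\limsup g_L(m)\le\liminf g_L(m)$. Thus $f$ exists, is continuous, and satisfies $0\le f(m)\le C_Mm$.

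### B.2 Proof of Theorem 3

Fix $\eta>0$ and $M'\in(M,\rho_c)$. Take $\delta$ from Theorem 2(b) with the bound $M'$. Choose a function
$$\sigma=\sum_im_i\mathbf 1_{\Lambda^i}\le M',$$
with finitely many disjoint closed cubes $\Lambda^i$, such that
$$\int\sigma=1,\qquad\|\rho-\sigma\|_1\le\delta/2,\qquad\Big|\int f(\sigma)-\int f(\rho)\Big|\le\eta.$$
The last condition can be met because $f$ is continuous and $0\le f(m)\le Cm$. Let $\sigma_N(x)=\sigma(N^{-1/d}x)$. The distances between the rescaled cubes tend to infinity.

For the lower bound, restrict an assignment of density $\sigma_N$ to these cubes. By (4), (H3) and the definition of $g_L$,
$$G[\sigma_N]\ge N\int f(\sigma)-o(N).$$
Theorem 2(b) gives $G[\sigma_N]\le F[\sigma_N]\le G[\rho_N]+\eta N$. Therefore
$$\liminf_{N\to\infty}\frac{G[\rho_N]}N\ge\int f(\rho)-2\eta.$$

For the upper bound, take $L$ large enough that $1-\omega_L\le\delta/2$. Use independent assignments from (12) in the rescaled cubes. By (4), after increasing $L$ if necessary,
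$$\limsup_{N\to\infty}\frac{G[\omega_L\sigma_N]}N\le\int f(\sigma)+\eta.$$
Theorem 2(b) gives $F[\rho_N]\le G[\omega_L\sigma_N]+\eta N$. Therefore
$$\limsup_{N\to\infty}\frac{F[\rho_N]}N\le\int f(\rho)+3\eta.$$
Since $G\le F$ and $\eta$ is arbitrary, the theorem follows. ∎

### B.3 Proof of Corollary 1

Consider hard spheres with $r_0=1$ and $T=0$. For $M<\rho_c$, define $r$ by $Nr^d\|\mu\|_\infty=M$. The profile $x\mapsto Nr^d\mu(rx)$ has mass $N$ and is bounded by $M$. By Theorem 2(b), it has finite $F$ when $N$ is large. Rescaling gives $r_N\ge r$.

Conversely, suppose that a coupling has separation $r$, and let $\Lambda$ be a cube of side $\ell$ with $\mu(\Lambda)>0$. The counting bound of Section 2.4.2 gives
$$N\mu(\Lambda)\le\rho_c(1+\ell/r)^d.$$
Hence $r_N\to0$ and $\limsup Nr_N^d\le\rho_c\,\ell^d/\mu(\Lambda)$. By Lebesgue's differentiation theorem, $\mu(\Lambda)/\ell^d$ can be made arbitrarily close to $\|\mu\|_\infty$. ∎

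### B.4 Proof of Corollary 2

Take $w(x)=|x|^{-s}$ and $T=0$, and return to the energy without the added term $b|X|$. By scaling, the transport cost equals $N^{s/d}F[\mu_N]$, where $\mu_N(x)=\mu(N^{-1/d}x)$.

Let $\hat e$ be the convex envelope of $n\mapsto e_n$, with $e_0=0$. Then $g_L(m)=L^{-d-s}\,\hat e(mL^d)$. Since $e_n\sim c_{s,d}n^{1+s/d}$ and this power is convex, $\hat e$ has the same asymptotics. Therefore $f(m)=c_{s,d}m^{1+s/d}$, and Theorem 3 gives the result. ∎
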